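# An elementary proof of invariant subalgebra rigidity for acylindrically hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chifan, Das and Sun proved that if $\Gamma$ is icc and acylindrically hyperbolic, then every $\Gamma$-invariant von Neumann subalgebra of $L(\Gamma)$ comes from a normal subgroup. We give a short proof from the definitions. Its analytic half computes one Fourier coefficient, and its geometric half uses the four-point inequality. In an independent final section, we obtain the same conclusion for every countable group with trivial amenable radical.

## 1. Results and previous work

A group is *icc* if all its nontrivial conjugacy classes are infinite. A unital von Neumann subalgebra $N\subseteq L(\Gamma)$ is *invariant* if $u_gNu_g^*=N$ for all $g\in\Gamma$. Following Amrutam and Jiang [AJ], $\Gamma$ has the *ISR property* if every invariant subalgebra equals $L(\Sigma)$ for a normal subgroup $\Sigma\lhd\Gamma$. The main theorem of [CDS] is the following.

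**Theorem A (Chifan–Das–Sun).** *Every icc acylindrically hyperbolic group has the ISR property.*

### Known proofs

- The original proof [CDS] uses hyperbolically embedded subgroups and the Dahmani–Guirardel–Osin estimate for isolated components. It also uses Popa's intertwining theorem, a result of Houdayer–Popa–Vaes, and a tensor decomposition for invariant subfactors.
- The simplest route I know is through Amrutam, Klisse and Pagliero [AKP]. They prove a relative ISR property for mixed-identity-free groups, using a tracial ultrapower embedding and a Fourier extraction theorem for free products. To deduce Theorem A, one also needs the theorem of Hull and Osin [HO, Corollary 1.7] that the groups in question are mixed-identity-free. See [BS] and [R] for approaches to the latter through random walks and boundary dynamics.
- Amrutam, Glasner, Hartman and Jiang [AGHJ] prove an extension to invariant random subalgebras, using recurrence of completely positive maps and the geometry of acylindrical actions.

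### What is new

Sections 2 and 3 prove Theorem A without any of these results. Apart from basic Hilbert space facts and Fourier expansions, the only analytic input is the trace-preserving conditional expectation. No theorem about acylindrically hyperbolic groups is used, not even the existence of a loxodromic element.

Write $g^t=tgt^{-1}$. The two halves of the proof meet in one condition.

> **(Q)** For every finite $F\subseteq\Gamma$ there is $t\in\Gamma$ such that
> $$a\,b^t\,a'\,(b')^t\neq1\quad\text{for all }a,b,a',b'\in F\text{ with }a\ne1,\ b\ne1.$$

This is a special case of being mixed-identity-free, so the statement that our groups satisfy (Q) already follows from [HO]. The contribution is the direct proof of (Q), together with the one-coefficient deduction of ISR from it.

Three ideas are borrowed. Words of length four are used to obstruct commutation in [CDS]. The element $u_g^*E(u_g)$ comes from [CD]. The reduction to $E(u_g)\in\mathbb Cu_g$ comes from [AJ].

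Section 4 proves a further result, which was predicted in the introduction of [CDS] and is new as far as I know. It is not used in the proof of Theorem A.

**Theorem B.** *Every countable group with no nontrivial amenable normal subgroup has the ISR property.*

Dudko and Jiang [DJ] proved this under the additional hypothesis that the regular character is non-factorizable.

## 2. Condition (Q) implies ISR

Let $\tau$ be the canonical trace. For $x\in L(\Gamma)$, put $\hat x(g)=\tau(u_g^*x)$ and $x^t=u_txu_t^*$. Thus $\|x\|_2^2=\sum_g|\hat x(g)|^2$.

**Proposition 1.** *If $\Gamma$ satisfies (Q), it has the ISR property.*

*Proof.* We first show that for $x,y\in L(\Gamma)$,
$$xy^t=y^tx\ \text{ for all }t\in\Gamma\quad\Longrightarrow\quad x\in\mathbb C\ \text{ or }\ y\in\mathbb C. \tag{1}$$

Fix $a,b\ne1$. For each finite $F\subseteq\Gamma$, choose $t=t_F$ as in (Q). Let $\beta_F(x,y)$ be the Fourier coefficient of $xy^t-y^tx$ at $ab^t$. This is bilinear in $(x,y)$, and Cauchy–Schwarz gives
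$$|\beta_F(x,y)|\le2\|x\|_2\|y\|_2.$$

Fix $g,h\in\Gamma$. For all sufficiently large $F$, condition (Q) has two consequences.

- We have $h^tg\ne ab^t$, because $ab^tg^{-1}(h^{-1})^t\neq1$.
- If $gh^t=ab^t$, then $(g^{-1}a)(bh^{-1})^t=1$. By (Q) with $a'=b'=1$, one of these two factors is trivial. Hence both are, and $(g,h)=(a,b)$.

So $\beta_F(x,y)\to\hat x(a)\hat y(b)$ as $F$ increases, whenever $x=u_g$ and $y=u_h$. By bilinearity and the uniform bound, the same holds for all $x,y\in L(\Gamma)$. Under the hypothesis of (1), we obtain $\hat x(a)\hat y(b)=0$ for all $a,b\ne1$. This proves (1).

Now let $N\ne\mathbb C$ be invariant, and let $E:L(\Gamma)\to N$ be the trace-preserving conditional expectation. For $x\in N$, applying $E$ to $u_gx=x^gu_g$ gives $E(u_g)x=x^gE(u_g)$. Hence
$$y:=u_g^*E(u_g)\in N'\cap L(\Gamma). \tag{2}$$
By invariance, every $y^t$ also commutes with $N$. Applying (1) with a nonscalar $x\in N$ shows that $y$ is scalar. Thus $E(u_g)\in\mathbb Cu_g$ for every $g$.

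It follows that $E(u_g)=0$ for every $g$ outside the normal subgroup $\Sigma=\{g:u_g\in N\}$. For such $g$ and any $x\in N$, we have $\hat x(g)=\tau(E(u_g)^*x)=0$. Therefore $N=L(\Sigma)$. ∎

## 3. Acylindrical hyperbolicity and icc imply (Q)

By definition [O], an acylindrically hyperbolic group has a non-elementary acylindrical isometric action on a geodesic hyperbolic space $(X,d)$. We use only the following properties.

- **Unboundedness.** The orbits are unbounded.
- **Acylindricity.** For every $\varepsilon>0$ there are $R,n>0$ such that, whenever $d(p,q)\ge R$, fewer than $n$ group elements move both $p$ and $q$ by at most $\varepsilon$.
- **Hyperbolicity**, in Gromov's four-point form [BH, III.H.1.20–22]. There is $\delta>0$ such that, for all $w,x,y,z\in X$,
$$d(w,x)+d(y,z)\le\max\{d(w,y)+d(x,z),\ d(w,z)+d(x,y)\}+\delta. \tag{H}$$

Fix $o\in X$ and write $|g|=d(o,go)$.

In a tree, if an isometry fixes $p$ and moves a point $m\in[p,z]$, then it moves $z$ by at least $2d(m,z)$. We need a coarse version of this observation.

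**Lemma 2.** *Let $m$ lie on a geodesic from $o$ to $z$, and let $p$ satisfy $d(o,p)+\delta<d(o,m)$. If $f$ is an isometry with $d(m,fm)>d(p,fp)+4\delta$, then $d(z,fz)\ge2d(m,z)$.*

*Proof.* By (H),
$$d(p,m)+d(o,z)\le\max\{d(p,o)+d(m,z),\ d(p,z)+d(m,o)\}+\delta.$$
Since $d(o,z)=d(o,m)+d(m,z)$, the hypothesis on $p$ rules out the first entry of the maximum. Hence $d(p,m)+d(m,z)\le d(p,z)+\delta$. Combining this with (H) for the sum $d(w,m)+d(p,z)$ gives, for every $w\in X$,
$$d(w,m)\le\max\{d(w,p)-d(m,p),\ d(w,z)-d(m,z)\}+2\delta. \tag{3}$$

Put $r=d(p,fp)$. For $w=f^{-1}m$, the left side of (3) exceeds $r+4\delta$ and the first entry is at most $r$. So the second entry exceeds $r+2\delta$, that is,
$$d(m,fz)>d(m,z)+r+2\delta.$$
For $w=fz$, the first entry in (3) is at most $d(m,z)+r$. By the last display, the second entry must exceed $d(m,z)+r$. Thus $d(fz,z)>2d(m,z)+r$. ∎

**Proposition 3.** *An icc group with such an action satisfies (Q).*

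*Proof.* Let $F$ be finite and nonempty, and put $r=\max_{f\in F}|f|$. Take acylindricity constants $R$ and $n\in\mathbb N$ for $\varepsilon=r+4\delta$.

**Step 1: disjoint conjugates.** For finite $S,T\subseteq\Gamma\setminus\{1\}$, some conjugate $S^s$ misses $T$. This standard consequence of icc can be seen as follows. Otherwise every vector in the closed convex hull of $\{1_{S^s}:s\in\Gamma\}\subseteq\ell^2(\Gamma\setminus\{1\})$ has inner product at least $1$ with $1_T$. The unique vector of least norm in this hull is then nonzero and constant on conjugacy classes, which is impossible.

We may therefore choose conjugates $F_i=F^{s_i}$, for $1\le i\le n$, such that the sets $F_i\setminus\{1\}$ are pairwise disjoint. Put
$$K=R+2\delta+\max_i|s_i|,\qquad \rho=\max\{|f|:f\in F_1\cup\dots\cup F_n\}.$$
Choose any $g\in\Gamma$ with $|g|>2K+\rho+\delta$.

**Step 2: pigeonhole.** Take the points $m,m'$ at distances $K-R$ and $K$ from $o$ on a geodesic to $go$. Fewer than $n$ elements move both points by at most $r+4\delta$. So, for some $i$, every element of $F_i\setminus\{1\}$ moves $m$ or $m'$ by more than $r+4\delta$.

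These elements move $p=s_io$ by at most $r$. Lemma 2 with $z=go$ therefore gives
$$|g^{-1}ag|\ge2(|g|-K)\qquad(a\in F_i\setminus\{1\}). \tag{4}$$
The same argument for $g^{-1}$ gives an index $j$ with
$$|gbg^{-1}|\ge2(|g|-K)\qquad(b\in F_j\setminus\{1\}). \tag{5}$$

**Step 3: a quadrilateral.** Suppose that $ab^ga'(b')^g=1$, where $a,a'\in F_i$, $b,b'\in F_j$ and $a,b\ne1$. Consider the quadrilateral with consecutive vertices
$$o,\qquad go,\qquad b^go,\qquad a^{-1}go.$$
Its side lengths are
$$|g|,\qquad |bg^{-1}|,\qquad |g^{-1}ab^g|=|a'gb'|,\qquad |a^{-1}g|,$$
where the equality uses the assumed relation. Each pair of opposite sides thus has total length at most $2|g|+2\rho$. The diagonals have lengths $|gbg^{-1}|$ and $|g^{-1}ag|$. By (4), (5) and (H),
$$4(|g|-K)\le2|g|+2\rho+\delta,$$
contrary to the choice of $g$.

So no such relation holds. Conjugating by $s_i^{-1}$ shows that $t=s_i^{-1}gs_j$ satisfies (Q) for $F$. ∎

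**Propositions 1 and 3 together prove Theorem A.**

## 4. Complement: groups with trivial amenable radical

A *character* is a positive definite class function $\chi$ with $\chi(1)=1$. In this section only, we use two published results about an invariant subalgebra $N\subseteq L(\Gamma)$, for countable $\Gamma$.

- The function $g\mapsto\|E_N(u_g)\|_2^2$ is a character [JZ, Proposition 3.2].
- If $N$ is amenable, then $N\subseteq L(\operatorname{Rad}\Gamma)$, where $\operatorname{Rad}\Gamma$ is the largest amenable normal subgroup [AHO, Theorem A].

The reduction to two characters whose product vanishes off the identity follows [DJ]. The next lemma shows that such a pair forces many elements to commute.

**Lemma 4.** *Let $\phi,\psi$ be real characters with $\phi(g)\psi(g)=0$ for all $g\neq1$. Let $\epsilon>0$ and $n>2\epsilon^{-8}$. Suppose that $\phi(a_i)\ge\epsilon$ and $\psi(b_i)\ge\epsilon$ for $1\le i\le n$. Then $a_i^{-1}a_{i'}$ commutes with $b_j^{-1}b_{j'}$ for some $i\ne i'$ and $j\ne j'$.*

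*Proof.* For a real character $\chi$, the kernel
$$\chi(g^{-1}h)-\chi(g)\chi(h) \tag{6}$$
is positive semidefinite. Indeed, it is the Gram kernel of the GNS orbit projected orthogonally to the cyclic vector.

Put $[x,y]=x^{-1}x^y$. Substituting $g=x^s$ and $h=x^t$ in (6) shows that $y\mapsto\chi([x,y])-\chi(x)^2$ is positive definite. Also $\chi([x,y])=\chi([y,x])$, since $[y,x]$ is conjugate to $[x,y]^{-1}$.

Let $x=a_i^{-1}a_{i'}$ and $y=b_j^{-1}b_{j'}$, with the four indices independent and uniformly distributed. Every positive definite function has nonnegative mean at $x$, and also at $y$. Products of positive definite functions are positive definite. Hence
$$
\Pr([x,y]=1)=\mathbb E\big[\phi([x,y])\psi([x,y])\big]
\ge\mathbb E\big[\phi(x)^2\psi([x,y])\big]
\ge\mathbb E\big[\phi(x)^2\psi(y)^2\big].
$$
For the first inequality, average over $y$ with $x$ fixed. For the second, average over $x$ with $y$ fixed.

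By (6), both $\mathbb E\phi(x)$ and $\mathbb E\psi(y)$ are at least $\epsilon^2$. The last expression is therefore at least $\epsilon^8$. The event that $i=i'$ or $j=j'$ has probability at most $2/n<\epsilon^8$. ∎

The first half of the next proof is a form of Trofimov's theorem on bounded automorphisms [T]. We prove it by the rewriting argument from Dicman's lemma.

**Lemma 5.** *Let $G$ be generated by a symmetric, conjugation-invariant set $A$. Suppose that $G$ acts on a set $Y$ with $|Ay|\le n$ for all $y\in Y$. Then the image of $G$ in $\operatorname{Sym}(Y)$ is amenable.*

*Proof.* We first show that $[G,G]$ has finite orbits in every action satisfying this bound. For this we may assume that the action is transitive. An element fixing a point $y$ preserves each finite set $A^ky$, so all its orbits are finite.

Let $D$ be the set of elements of $A^{-1}A$ that have a fixed point. It is symmetric and conjugation-invariant. Fix $y$, and write $Dy=\{d_1y,\dots,d_my\}$ with $d_i\in D$. Given $z\in D^\ell y$, consider the expressions
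$$z=d_1^{k_1}\cdots d_m^{k_m}c_1\cdots c_ry,\qquad k_i\ge0,\quad c_j\in D,\quad r+\textstyle\sum_i k_i=\ell.$$
Choose one with $(k_1,\dots,k_m)$ lexicographically largest. If $r>0$, replace $c_r$ by a $d_i$ with $d_iy=c_ry$. Move this letter left to the block $d_i^{k_i}$, conjugating the letters it passes. This yields the larger tuple $(k_1,\dots,k_i+1,0,\dots,0)$. Hence $r=0$, and so
$$\langle D\rangle y\subseteq\langle d_1\rangle\cdots\langle d_m\rangle y$$
is finite.

If $a,a'\in A$ and $ay=a'y$, then $a^{-1}a'\in D$. So $G/\langle D\rangle$ has a finite conjugation-invariant generating set, and its centre has finite index. By Schur's theorem its commutator subgroup is finite. Thus $[G,G]y$ is finite.

Now let $\mathcal H$ be the set of subgroups $H\le G$ such that $A$ meets at most $n$ left cosets of $H$. It is closed in $\{0,1\}^G$ and contains all point stabilizers of the original action on $Y$.

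Let $\Lambda\le[G,G]$ be finitely generated. By the first part applied to $G/H$, each $H\in\mathcal H$ contains a finite-index subgroup of $\Lambda$. Such a subgroup is finitely generated, so containing it is an open condition on $H$. By compactness, a single finite-index subgroup of $\Lambda$ lies in every $H\in\mathcal H$. Hence $\Lambda$ has finite image in $\operatorname{Sym}(Y)$.

The image of $G$ thus has locally finite commutator subgroup, and is amenable. ∎

*Proof of Theorem B.* Let $N$ be invariant, and put $P=N'\cap L(\Gamma)$. The centre $N\cap P$ of $N$ is invariant and abelian, so it equals $\mathbb C$ by [AHO]. Consider the characters
$$\phi(g)=\|E_N(u_g)\|_2^2,\qquad\psi(g)=\|E_P(u_g)\|_2^2.$$

**Step 1: $\phi(g)\psi(g)=0$ for $g\ne1$.** Put $x=E_N(u_g)$ and $y=u_g^*x$. The computation (2), which did not use (Q), gives $y\in P$. Then $xx^*=(yy^*)^g\in N\cap P$ is the scalar $\phi(g)$, so $\phi(g)u_g=xy^*$. Since $E_N(P)\subseteq N\cap P=\mathbb C$ and $\tau(x)=0$, the element $x$ is orthogonal to $P$. Therefore
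$$\phi(g)E_P(u_g)=E_P(x)y^*=0.$$

**Step 2: if $\phi(a)>0$ and $\psi(b)>0$, then the normal closures of $a$ and $b$ intersect trivially.** Let $A$ and $B$ be the sets of conjugates of $a^{\pm1}$ and $b^{\pm1}$. Take $n$ as in Lemma 4 for $\epsilon=\min\{\phi(a),\psi(b)\}$. For each ultrafilter $\omega$ on $B$, define the subgroup
$$H_\omega=\{g\in\Gamma:\ c\mapsto g^c\text{ is constant on some member of }\omega\}.$$

Suppose that $a_1,\dots,a_n\in A$ lie in distinct left cosets of $H_\omega$. For each $x=a_i^{-1}a_{i'}$ with $i\ne i'$, no fibre of $c\mapsto x^c$ belongs to $\omega$. We can therefore choose $b_1,\dots,b_n\in B$ successively so that $x^{b_1},\dots,x^{b_n}$ are distinct for every such $x$. This contradicts Lemma 4.

So $A$ meets fewer than $n$ left cosets of each $H_\omega$. By Lemma 5, the image of $\langle A\rangle$ in the permutation group of $Y=\bigsqcup_\omega\Gamma/H_\omega$ is amenable.

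We claim that $\langle B\rangle$ acts faithfully on $Y$. Suppose that $g\in\langle B\rangle$ acts trivially. Then $g$ lies in every $H_\omega$, so $\{g^c:c\in B\}$ is finite. Lemma 5 thus applies to the conjugation action of $\langle B\rangle$ on the conjugacy class $g^\Gamma$. The subgroup $\langle g^\Gamma\rangle\le\langle B\rangle$ acts on this class with kernel equal to its centre, so it is amenable. It is normal in $\Gamma$, hence $g=1$.

Consequently $\langle A\rangle\cap\langle B\rangle$ is an amenable normal subgroup, and is trivial.

**Step 3: conclusion.** Suppose that $E_N(u_g)$ has a nonzero Fourier coefficient at $h$. Then $\phi(g)>0$ and $\phi(h)>0$. The element $u_g^*E_N(u_g)\in P$ has a nonzero coefficient at $b=g^{-1}h$, so $\psi(b)>0$.

Normal subgroups with trivial intersection commute. By Step 2, both $g$ and $h$ therefore centralize the normal closure of $b$. So $b$ lies in the centre of that normal closure. This centre is an abelian normal subgroup of $\Gamma$, hence $b=1$.

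Thus $E_N(u_g)\in\mathbb Cu_g$ for all $g$. As at the end of Proposition 1, $N=L(\Sigma)$ for a normal subgroup $\Sigma$. ∎

## References

- [AGHJ] T. Amrutam, Y. Glasner, Y. Hartman, Y. Jiang, *Invariant random maps and boomerang subalgebras of group von Neumann algebras*, arXiv:2610.41417.
- [AHO] T. Amrutam, Y. Hartman, H. Oppelmayer, *On the amenable subalgebras of group von Neumann algebras*, J. Funct. Anal. (2025); arXiv:2309.10494.
- [AJ] T. Amrutam, Y. Jiang, *On invariant von Neumann subalgebras rigidity property*, J. Funct. Anal. (2023); arXiv:2205.10700.
- [AKP] T. Amrutam, M. Klisse, M. Pagliero, *Inner C\*-selfless groups*, arXiv:2610.40198.
- [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- [BS] H. Bradford, A. Sisto, *Non-solutions to mixed equations in acylindrically hyperbolic groups coming from random walks*, arXiv:2504.15456.
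- [CD] I. Chifan, S. Das, *Rigidity results for von Neumann algebras arising from mixing extensions of profinite actions of groups on probability spaces*, Math. Ann. 378 (2020).
- [CDS] I. Chifan, S. Das, B. Sun, *Invariant subalgebras of von Neumann algebras arising from negatively curved groups*, J. Funct. Anal. (2023); arXiv:2207.13775.
- [DJ] A. Dudko, Y. Jiang, *A character approach to the ISR property*, arXiv:2410.14517.
- [HO] M. Hull, D. Osin, *Transitivity degrees of countable groups and acylindrical hyperbolicity*, Israel J. Math. 216 (2016); arXiv:1501.04182.
- [JZ] Y. Jiang, X. Zhou, *An example of an infinite amenable group with the ISR property*, Math. Z. (2024).
- [O] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).
- [R] E. Rybak, *Boundary dynamics, triple transitivity, and mixed identities in weakly hyperbolic groups*, arXiv:2605.14159.
- [T] V. I. Trofimov, *Automorphisms of graphs and a characterization of lattices*, Math. USSR-Izv. 22 (1984), 379–391.
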